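\documentclass[11pt, a4paper, fleqn]{article}

\usepackage{fullpage}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\nc}[1]{\widehat{#1}}
\newcommand{\od}[1]{\mathring{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\An}{\mathscr{A}}
\newcommand{\tab}{\theta^{\alpha\beta}}

\begin{document}

{\LARGE
\centerline{\textbf{Exact maps for currents and anomalies in}}
\centerline{\textbf{noncommutative U($N$) gauge theory at finite $\theta$}}
}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We construct the map between ordinary and noncommutative covariant currents of $\mathrm{U}(N)$ gauge theory with no truncation in $\theta$. In every even dimension, a correction generated by one explicit covariant polynomial makes the two anomaly equations equivalent. The correction vanishes in two dimensions. For $\mathrm{U}(1)$ it also vanishes in the slowly-varying-field limit, which proves a conjecture of Banerjee and Kumar. In four or more dimensions no local choice of Seiberg--Witten map can remove it. Finally, we prove that the non-Abelian Seiberg--Witten equation has a unique solution over a finite range of $\theta$, for a class of smooth fields that includes instantons. The maps are then identities between functions, and their $\theta$-expansions are asymptotic series.
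\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The Seiberg--Witten (SW) map \cite{SW} sends gauge orbits of an ordinary gauge theory to those of a noncommutative one. When matter is present one also needs a map for currents, and one may ask whether this classical map relates the anomalies of the two descriptions.

Banerjee, Lee and Yang \cite{BLY} showed that it does so for $\mathrm{U}(1)$ at first order in the noncommutativity parameter $\theta$. Banerjee and Kumar \cite{BK} gave the covariant current map to $O(\theta)$ for $\mathrm{U}(N)$ and to $O(\theta^{2})$ for $\mathrm{U}(1)$. In the Abelian theory, in two and four dimensions, they matched the anomalies of slowly varying fields through $O(\theta^{3})$ and conjectured agreement to all orders. For general fields they found the first derivative correction, of order $\theta^{2}$.

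Several related results are known. Brandt, Mart\'{\i}n and Ruiz Ruiz \cite{BMR} proved, to all orders, that the integrated consistent anomaly in four dimensions equals the ordinary one up to the variation of a counterterm. Mart\'{\i}n and Tamarit \cite{MT} obtained the singlet axial anomaly of $\mathrm{SU}(N)$ theories to $O(\theta^{2})$. Aschieri and Castellani \cite{AC} computed the SW variation of $\mathrm{Tr}\,F^{n}$ and of the Chern--Simons action in any odd dimension. For $\mathrm{U}(1)$, open Wilson lines give an exact inverse SW map \cite{Liu, OO}, which has been applied to derivative corrections \cite{DMS} and to the gauge-invariant anomaly \cite{Ban}. For general non-Abelian fields the SW map itself has been available as a formal series, in $\theta$ \cite{JSW, UY} or in the gauge field \cite{Mar}. We know of no earlier proof that it exists at finite $\theta$.

In this paper we obtain the covariant, unintegrated maps for currents and anomalies for every $N$, in every even dimension, with all derivative corrections included. We show that the corrections cannot be avoided, and we prove that the maps exist beyond formal power series. The method is to replace $\theta$ by $t\theta$ and integrate in $t$, as in Refs.~\cite{SW, BMR}. We also use a product rule from Refs.~\cite{ACD, AC}.

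Section~\ref{sec:SW} collects the properties of the SW flow that we need. Currents are treated in Sec.~\ref{sec:cur} and anomalies in Sec.~\ref{sec:an}. In Sec.~\ref{sec:ab} we specialize to $\mathrm{U}(1)$ and prove the conjecture of Ref.~\cite{BK}. The necessity of the corrections is shown in Sec.~\ref{sec:nogo}, and existence at finite $\theta$ in Sec.~\ref{sec:fin}. Section~\ref{sec:disc} discusses the scope of the results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:SW}A brief review of the Seiberg--Witten flow}

Our fields are $N\times N$ matrices on $\mathbb{R}^{d}$ that depend on a parameter $t\in[0,1]$. A ring marks the ordinary field, $\od{A}=A(0)$, a hat marks the noncommutative one, $\nc{A}=A(1)$, and a dot means $\partial/\partial t$. Unless stated otherwise, all products, commutators and anticommutators are formed with the star product of parameter $t\theta$,
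\begin{equation}\label{star}
(\phi\chi)(x)=\left.\exp\left(\frac{\ii t}{2}\tab\partial_{\alpha}\partial'_{\beta}\right)\phi(x)\chi(x')\right|_{x'=x},
\end{equation}
where $\theta$ is real, constant and antisymmetric. Hence
\begin{equation}\label{dstar}
\partial_{t}(\phi\chi)=\dot\phi\chi+\phi\dot\chi+\frac{\ii}{2}\tab\partial_{\alpha}\phi\,\partial_{\beta}\chi .
\end{equation}
For a Hermitian potential $A_{\mu}$ we write
\begin{equation}
\D_{\mu}\phi=\partial_{\mu}\phi-\ii[A_{\mu},\phi],\quad
F_{\mu\nu}=\partial_{\mu}A_{\nu}-\partial_{\nu}A_{\mu}-\ii[A_{\mu},A_{\nu}],\quad
f=\tab F_{\alpha\beta}.
\end{equation}
The Bianchi identity and $[\D_{\mu},\D_{\nu}]\phi=-\ii[F_{\mu\nu},\phi]$ hold as usual.

The SW map is the solution of
\begin{equation}\label{SW}
\dot A_{\mu}=-\frac{1}{4}\tab\{A_{\alpha},\partial_{\beta}A_{\mu}+F_{\beta\mu}\}+b_{\mu}
\end{equation}
with $b_{\mu}=0$ \cite{SW}. We keep an arbitrary $b_{\mu}$ in this section because one step of Sec.~\ref{sec:fin} requires it. Everywhere else it is zero. Define
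\begin{equation}\label{nabla}
\nabla\phi=\dot\phi+\frac{1}{4}\tab\{A_{\alpha},L_{\beta}\phi\},\qquad L_{\beta}=\partial_{\beta}+\D_{\beta},
\end{equation}
so that $\nabla\phi=0$ is the known SW equation of an adjoint scalar \cite{UY}. This operator satisfies
\begin{gather}
\label{nF}
\nabla F_{\mu\nu}=\frac{1}{2}\tab\{F_{\mu\alpha},F_{\nu\beta}\}+\D_{\mu}b_{\nu}-\D_{\nu}b_{\mu},\\
\label{nprod}
\nabla(\phi\chi)=(\nabla\phi)\chi+\phi\nabla\chi+\frac{\ii}{2}\tab\D_{\alpha}\phi\,\D_{\beta}\chi,\\
\label{nD}
\nabla\D_{\mu}\phi=\D_{\mu}\nabla\phi+\frac{1}{2}\tab\{F_{\alpha\mu},\D_{\beta}\phi\}-\ii[b_{\mu},\phi].
\end{gather}
Equation (\ref{nF}) is the field-strength equation of Ref.~\cite{SW}, plus the variation of $F$ due to $b$. Equation (\ref{nprod}) is the product rule of Refs.~\cite{ACD, AC}. To verify it, use that $L_{\beta}$ is a derivation:
\begin{equation}
\{A_{\alpha},L_{\beta}(\phi\chi)\}-\{A_{\alpha},L_{\beta}\phi\}\chi-\phi\{A_{\alpha},L_{\beta}\chi\}
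=[A_{\alpha},\phi]L_{\beta}\chi-L_{\beta}\phi\,[A_{\alpha},\chi].
\end{equation}
Since $[A_{\alpha},\phi]=\ii(\D_{\alpha}-\partial_{\alpha})\phi$, contraction with $\frac14\tab$ gives $\frac{\ii}{2}\tab(\D_{\alpha}\phi\,\D_{\beta}\chi-\partial_{\alpha}\phi\,\partial_{\beta}\chi)$. Adding Eq.~(\ref{dstar}) yields Eq.~(\ref{nprod}).

To prove Eq.~(\ref{nD}), apply the product rule to $[A_{\mu},\phi]$:
\begin{equation}\label{aux}
[\nabla,\D_{\mu}]\phi=[\nabla,\partial_{\mu}]\phi-\ii[\nabla A_{\mu},\phi]+\frac{1}{2}\tab\{\D_{\alpha}A_{\mu},\D_{\beta}\phi\}.
\end{equation}
Here $\D_{\alpha}A_{\mu}=F_{\alpha\mu}+\partial_{\mu}A_{\alpha}$, and Eqs.~(\ref{SW}) and (\ref{nabla}) give
\begin{equation}\begin{split}
\nabla A_{\mu}&=\frac14\tab\{A_{\alpha},\partial_{\mu}A_{\beta}\}+b_{\mu},\\
[\nabla,\partial_{\mu}]\phi&=-\frac14\tab\{\partial_{\mu}A_{\alpha},L_{\beta}\phi\}+\frac{\ii}{4}\tab\{A_{\alpha},[\partial_{\mu}A_{\beta},\phi]\}.
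\end{split}\end{equation}
By the identity $[\{P,Q\},\phi]=\{P,[Q,\phi]\}+\{Q,[P,\phi]\}$, the first two terms on the right of Eq.~(\ref{aux}) sum to $-\frac12\tab\{\partial_{\mu}A_{\alpha},\D_{\beta}\phi\}-\ii[b_{\mu},\phi]$. Adding the third term gives Eq.~(\ref{nD}).

We shall often use the fact that a linear flow equation has exactly one solution with a prescribed value at a given $t$. For formal series in $\theta$, with arbitrary smooth fields, this is immediate. Every term other than the $t$-derivative carries an explicit $\theta$, so the equation is a recursion, and each order of its solution is local in the data. Section~\ref{sec:fin} establishes existence and uniqueness at finite $\theta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:cur}The exact map for U($N$) currents: classical aspects}

For a density $\rho$ and a current $J^{\mu}$, define
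\begin{gather}
\label{Delta}
\Delta\rho=\dot\rho+\frac14\tab L_{\beta}\{A_{\alpha},\rho\}=\nabla\rho-\frac14\{f,\rho\},\\
\label{E}
\mathcal{E}^{\mu}[J]=\Delta J^{\mu}-\frac12\theta^{\mu\alpha}\{F_{\alpha\nu},J^{\nu}\}.
\end{gather}
The two forms of $\Delta$ agree because $\tab L_{\beta}A_{\alpha}=-f$. Let $R_{t,t'}$ and $S_{t,t'}$ be the invertible linear operators that evolve the solutions of $\Delta\rho=0$ and $\mathcal{E}^{\mu}[J]=0$, respectively, from $t'$ to $t$. With $R=R_{1,0}$ and $S=S_{1,0}$, our classical map for currents is
\begin{equation}\label{Jmap}
\nc{J}=S\od{J}.
\end{equation}
Its first-order term, in which all fields are ordinary ones, is
\begin{equation}
-\frac14\tab(\partial_{\beta}+\D_{\beta})\{A_{\alpha},J^{\mu}\}+\frac12\theta^{\mu\alpha}\{F_{\alpha\nu},J^{\nu}\}.
\end{equation}
This is the non-Abelian result of Ref.~\cite{BK} in matrix notation.

The map for divergences follows from the identity
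\begin{equation}\label{key}
\D_{\mu}\mathcal{E}^{\mu}[J]=\Delta\left(\D_{\mu}J^{\mu}\right),
\end{equation}
which holds for any $J^{\mu}(t)$. To prove it, differentiate Eq.~(\ref{E}):
\begin{equation}\begin{split}
\D_{\mu}\mathcal{E}^{\mu}[J]&=\D_{\mu}\nabla J^{\mu}+\frac12\tab\{F_{\alpha\nu},\D_{\beta}J^{\nu}\}-\frac14\{f,\D_{\mu}J^{\mu}\}\\
&\quad{}-\frac14\{\D_{\nu}f+2\theta^{\mu\alpha}\D_{\mu}F_{\alpha\nu},J^{\nu}\}.
\end{split}\end{equation}
The first two terms equal $\nabla\D_{\mu}J^{\mu}$ by Eq.~(\ref{nD}), and the second line vanishes by the Bianchi identity. This proves Eq.~(\ref{key}). For the current (\ref{Jmap}) it implies
\begin{equation}\label{divmap}
\nc{\D}_{\mu}\nc{J}^{\mu}=R\left(\od{\D}_{\mu}\od{J}^{\mu}\right).
\end{equation}
In particular, either current is covariantly conserved if and only if the other is.

We next prove stability under finite gauge transformations, without assuming conservation. Suppose that two sets of ordinary fields are related by a unitary matrix $\od{g}(x)$,
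\begin{equation}\label{gt}
\od{A}'_{\mu}=\od{g}\od{A}_{\mu}\od{g}^{\dagger}-\ii(\partial_{\mu}\od{g})\od{g}^{\dagger},\qquad \od{J}'^{\mu}=\od{g}\od{J}^{\mu}\od{g}^{\dagger}.
\end{equation}
Evolve both sets and combine them into the $\mathrm{U}(2N)$ fields $\mathbf{A}=\mathrm{diag}(A',A)$ and $\mathbf{J}=\mathrm{diag}(J',J)$. In this background solve
\begin{equation}
\nabla\phi=0,\qquad \phi=\begin{pmatrix}0&g\\ g^{\dagger}&0\end{pmatrix},\qquad g(0)=\od{g}.
\end{equation}
The form of $\phi$ is preserved, since $\nabla$ respects the blocks and Hermitian conjugation. Unitarity and Eq.~(\ref{gt}) say that, at $t=0$,
\begin{equation}\label{three}
\D_{\mu}\phi=0,\qquad \phi^{2}=1,\qquad [\phi,\mathbf{J}^{\mu}]=0.
\end{equation}
By Eq.~(\ref{nD}), $\D_{\mu}\phi$ obeys a homogeneous linear flow equation, so it stays zero. It follows that $\phi$ commutes with the field strength and with its covariant derivatives. By Eq.~(\ref{nprod}), left and right multiplication by $\phi$ also commute with $\nabla$. Therefore $\nabla(\phi^{2}-1)=0$, and $[\phi,\mathbf{J}]$ is annihilated by $\mathcal{E}^{\mu}$. All three relations (\ref{three}) thus persist to $t=1$. There they state that $\nc{g}$ is star-unitary and that Eq.~(\ref{gt}) holds with hats in place of rings.

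Finally, we check that Eq.~(\ref{Jmap}) agrees, to all orders, with the variational definition of Refs.~\cite{BLY, BK}. The pairing $\langle\phi,\rho\rangle=\int\!\dd^{d}x\,\mathrm{Tr}(\phi\rho)$, with one factor of compact support, has no explicit dependence on $t$. With respect to it $\{A_{\alpha},\cdot\}$ is symmetric and $L_{\beta}$ is antisymmetric, so that
\begin{equation}\label{pair}
\partial_{t}\langle\phi,\rho\rangle=\langle\nabla\phi,\rho\rangle+\langle\phi,\Delta\rho\rangle .
\end{equation}
Hence $\langle a_{\mu},J^{\mu}\rangle$ is constant whenever $\mathcal{E}^{\mu}[J]=0$ and
\begin{equation}\label{oneform}
\nabla a_{\mu}=\frac12\tab\{F_{\alpha\mu},a_{\beta}\}.
\end{equation}
On the other hand, varying Eq.~(\ref{SW}) gives
\begin{equation}
\nabla\delta A_{\mu}=\frac12\tab\{F_{\alpha\mu},\delta A_{\beta}\}+\frac14\tab\D_{\mu}\{A_{\alpha},\delta A_{\beta}\}.
\end{equation}
Let $\eta$ solve $\nabla\eta=\frac14\tab\{A_{\alpha},\delta A_{\beta}\}$ with $\od{\eta}=0$. By Eq.~(\ref{nD}), $a_{\mu}=\delta A_{\mu}-\D_{\mu}\eta$ satisfies Eq.~(\ref{oneform}). Therefore
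\begin{equation}
\langle\delta\od{A}_{\mu},\od{J}^{\mu}\rangle=\langle\delta\nc{A}_{\mu},\nc{J}^{\mu}\rangle+\langle\nc{\eta},\nc{\D}_{\mu}\nc{J}^{\mu}\rangle .
\end{equation}
For a conserved current this is the chain rule $\nc{J}=\int\od{J}\,\delta\od{A}/\delta\nc{A}$. The last term is the one that has to be discarded, order by order, to reach a covariant map in Ref.~\cite{BK}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:an}The exact map for U($N$) anomalies: quantum aspects}

Let $d=2n$. The covariant anomaly has the form \cite{AS, GM, BLY}
\begin{equation}\label{anom}
\An=\mathcal{N}\varepsilon^{\mu_{1}\nu_{1}\cdots\mu_{n}\nu_{n}}F_{\mu_{1}\nu_{1}}\cdots F_{\mu_{n}\nu_{n}},
\end{equation}
with no trace taken. Thus $\od{\An}$ is the ordinary covariant anomaly and $\nc{\An}$ the star-gauge-covariant one. The constant $\mathcal{N}$ plays no role in the argument. In four dimensions we take $\mathcal{N}=1/16\pi^{2}$, as in Ref.~\cite{BK}.

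It is convenient to use forms. Put $F=\frac12F_{\mu\nu}\dd x^{\mu}\dd x^{\nu}$, $\D=\dd x^{\mu}\D_{\mu}$ and $F_{\alpha}=\iota_{\alpha}F=F_{\alpha\mu}\dd x^{\mu}$, where $\iota_{\alpha}$ is contraction with $\partial_{\alpha}$. Write $\dd x^{\mu_{1}}\cdots\dd x^{\mu_{d}}=\varepsilon^{\mu_{1}\cdots\mu_{d}}\,\mathrm{vol}$, so that $\An\,\mathrm{vol}=2^{n}\mathcal{N}F^{n}$. Define a covariant current $K^{\mu}$ by
\begin{equation}\label{Omega}\begin{split}
K^{\mu}\,\mathrm{vol}&=2^{n}\mathcal{N}\,\dd x^{\mu}\,\Omega,\\
\Omega&=\frac{\ii}{4}\tab\sum_{j+k+l=n-2}F^{j}\left[F_{\alpha}F^{k}(\D_{\beta}F)+(\D_{\alpha}F)F^{k}F_{\beta}\right]F^{l},
\end{split}\end{equation}
where $j,k,l\ge0$. We now prove the following statement. \emph{For every $N$, every $n$ and arbitrary fields, the map}
\begin{equation}\label{J5}
\nc{J}_{5}=S\od{J}_{5}+\nc{C},\qquad \nc{C}=\int_{0}^{1}\!\dd t\;S_{1,t}\,K(t),
\end{equation}
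\emph{is stable under gauge transformations and satisfies}
\begin{equation}\label{main}
\nc{\D}_{\mu}\nc{J}^{\mu}_{5}-\nc{\An}=R\left(\od{\D}_{\mu}\od{J}^{\mu}_{5}-\od{\An}\right).
\end{equation}
Since $R$ is invertible, the anomaly equations of the two descriptions are equivalent. Setting $\od{J}_{5}=0$ gives the map for the anomalies themselves,
\begin{equation}\label{anmap}
\nc{\An}=R\od{\An}+\nc{\D}_{\mu}\nc{C}^{\mu}.
\end{equation}

The main step is the identity
\begin{equation}\label{DA}
\Delta\An=\D_{\mu}K^{\mu},\qquad\text{that is,}\qquad \nabla F^{n}-\frac14\{f,F^{n}\}=\D\Omega .
\end{equation}
It is an untraced, pointwise counterpart of the Chern--Simons variation in Ref.~\cite{AC}. As in that work, we shall exploit contractions of forms whose degree exceeds $d$. For $j+k+l=n-1$ let
\begin{equation}
W_{j,k,l}=\tab F^{j}F_{\alpha}F^{k}F_{\beta}F^{l},
\end{equation}
and let $\Sigma_{1}$, $\Sigma_{2}$, $\Sigma_{3}$ be the sums of those $W_{j,k,l}$ with $j=0$, $k=0$, $l=0$, respectively. Also put
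\begin{equation}
G=\frac{\ii}{2}\tab\sum_{j+k+l=n-2}F^{j}(\D_{\alpha}F)F^{k}(\D_{\beta}F)F^{l}.
\end{equation}
Equation (\ref{nF}) reads $\nabla F=\frac12\tab F_{\alpha}F_{\beta}$, so repeated use of the product rule gives
\begin{equation}\label{s1}
\nabla F^{n}=G+\frac12\Sigma_{2}.
\end{equation}
The $(2n+1)$-forms $F_{\alpha}F^{n}$ and $F^{n}F_{\alpha}$ vanish. Applying $\tab\iota_{\beta}$ to each of them, we find
\begin{equation}\label{s2}
fF^{n}=\Sigma_{1},\qquad F^{n}f=\Sigma_{3}.
\end{equation}
Lastly, $\D F=0$, $\D F_{\alpha}=\D_{\alpha}F$ and $\D(\D_{\alpha}F)=\D^{2}F_{\alpha}=-\ii(FF_{\alpha}-F_{\alpha}F)$. Hence
\begin{equation}\label{s3}\begin{split}
\D\Omega&=G+\frac14\sum_{j+k+l=n-2}\left(W_{j+1,k,l}-2W_{j,k+1,l}+W_{j,k,l+1}\right)\\
&=G+\frac14\left(2\Sigma_{2}-\Sigma_{1}-\Sigma_{3}\right).
\end{split}\end{equation}
The second line follows because each of the three sums contains every $W$ except those in the corresponding $\Sigma$. Equations (\ref{s1})--(\ref{s3}) prove Eq.~(\ref{DA}).

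Now Eq.~(\ref{J5}) is the value at $t=1$ of the solution of
\begin{equation}\label{J5flow}
\mathcal{E}^{\mu}[J_{5}]=K^{\mu}.
\end{equation}
Equations (\ref{key}) and (\ref{DA}) give $\Delta(\D_{\mu}J_{5}^{\mu}-\An)=0$, which is Eq.~(\ref{main}). The stability proof of Sec.~\ref{sec:cur} also applies to Eq.~(\ref{J5flow}). Indeed, $K^{\mu}$ is a polynomial in $F_{\mu\nu}$ and $\D_{\lambda}F_{\mu\nu}$, so it commutes with $\phi$, and $[\phi,\mathbf{J}_{5}]$ still obeys the homogeneous equation. This completes the proof.

In two dimensions the sum in Eq.~(\ref{Omega}) is empty. The classical map therefore relates the anomalies exactly, for every $N$. In four dimensions all the corrections are generated by a single commutator,
\begin{equation}\label{K4}
K^{\mu}=\frac{\ii}{32\pi^{2}}\tab\varepsilon^{\mu\nu\lambda\rho}\left[F_{\alpha\nu},\D_{\beta}F_{\lambda\rho}\right].
\end{equation}
For $N\ge2$ it survives at $t=0$, and $\nc{C}^{\mu}=\od{K}^{\mu}+O(\theta^{2})$. The non-Abelian correction thus begins one order earlier than the Abelian one.

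%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:ab}The Abelian case: slowly varying fields}

In this section $N=1$ and we work with formal series. As a check, insert $[\phi,\chi]=\ii t\theta^{\kappa\sigma}\partial_{\kappa}\phi\,\partial_{\sigma}\chi+O(\theta^{3})$ in Eq.~(\ref{K4}) and integrate over $t$:
\begin{equation}
\nc{C}^{\mu}=-\frac{1}{64\pi^{2}}\tab\theta^{\kappa\sigma}\varepsilon^{\mu\nu\lambda\rho}\partial_{\kappa}\od{F}_{\alpha\nu}\,\partial_{\beta}\partial_{\sigma}\od{F}_{\lambda\rho}+O(\theta^{3}).
\end{equation}
The Bianchi identity then gives
\begin{equation}
\nc{\D}_{\mu}\nc{C}^{\mu}=-\frac{1}{128\pi^{2}}\tab\theta^{\kappa\sigma}\varepsilon^{\mu\nu\lambda\rho}\partial_{\alpha}\partial_{\kappa}\od{F}_{\mu\nu}\,\partial_{\beta}\partial_{\sigma}\od{F}_{\lambda\rho}+O(\theta^{3}),
\end{equation}
which is the correction to the anomaly map found in Ref.~\cite{BK}.

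To make slow variation precise, take $A_{\mu}(x)=\epsilon^{-1}\bar{A}_{\mu}(y)$ with $y=\epsilon x$, and let currents and densities be functions of $y$. The field strength then stays of order one as $\epsilon\to0$. In the variable $y$ the star product has parameter $\epsilon^{2}t\theta$. Abelian anticommutators are even in this parameter and commutators are odd. An anticommutator is therefore twice the pointwise product up to $O(\epsilon^{4})$, and
\begin{equation}
\D_{\mu}=\epsilon\left(\partial_{\mu}+t\theta^{\kappa\sigma}\partial_{\kappa}\bar{A}_{\mu}\,\partial_{\sigma}+O(\epsilon^{4})\right),
\end{equation}
with derivatives taken in $y$. The equation for $\bar{A}$ and the operators $\nabla$, $\Delta$, $\mathcal{E}^{\mu}$ have finite limits, with errors $O(\epsilon^{4})$.

For pointwise products the square bracket in Eq.~(\ref{Omega}) is symmetric in $\alpha$ and $\beta$, so that $\Omega$ vanishes. The first surviving term has a factor $\epsilon^{2}$ from the star product and a factor $\epsilon$ from the covariant derivative. Hence $\nc{C}^{\mu}=O(\epsilon^{3})$, and
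\begin{equation}\label{slow}
\nc{\An}=R\od{\An}+O(\epsilon^{4})
\end{equation}
at every order in $\theta$ and in every even dimension. This proves the conjecture of Ref.~\cite{BK}.

In this limit the maps can also be summed. The covariant coordinate $X^{\mu}=x^{\mu}+t\theta^{\mu\nu}A_{\nu}$ satisfies
\begin{equation}
\D_{\beta}X^{\mu}=\delta^{\mu}_{\beta}+t\theta^{\mu\nu}F_{\beta\nu},\qquad \nabla X^{\mu}=0,
\end{equation}
the second relation being a consequence of the first and of Eq.~(\ref{SW}). The limiting $\nabla$ is a first-order differential operator. For $t$-independent test functions $h$ and $h_{\nu}$, it follows that $\nabla h(X)=0$. By Eq.~(\ref{nD}), $a_{\mu}=h_{\nu}(X)\D_{\mu}X^{\nu}$ then solves Eq.~(\ref{oneform}). The pairings $\langle h(X),\rho\rangle$ and $\langle a_{\mu},J^{\mu}\rangle$ are thus constant along the classical flows. We equate their values at $t=0$ and $t=1$, expand in $\xi^{\mu}=\theta^{\mu\nu}\nc{A}_{\nu}$ and integrate by parts. With pointwise products, the result is
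\begin{equation}\label{closed}\begin{split}
&\od{\rho}=\Pi\nc{\rho},\qquad \od{J}^{\mu}=\Pi\left(\nc{J}^{\mu}-\theta^{\mu\alpha}\nc{F}_{\alpha\nu}\nc{J}^{\nu}\right),\\
&\Pi\rho=\sum_{m\ge0}\frac{(-1)^{m}}{m!}\partial_{\alpha_{1}}\cdots\partial_{\alpha_{m}}\left(\xi^{\alpha_{1}}\cdots\xi^{\alpha_{m}}\rho\right).
\end{split}\end{equation}
The operator $\Pi$ is the change of variables $x\to x+\xi$ familiar from the Abelian SW map \cite{Liu, JSW}. The neglected terms begin at $O(\theta^{3})$. Through $O(\theta^{2})$, Eq.~(\ref{closed}) reproduces the inverse maps for currents and divergences of Ref.~\cite{BK}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:nogo}Necessity of the derivative corrections}

The SW map is not unique, and one might hope that another choice makes $\nc{C}$ unnecessary. Call an expression local if each order in $\theta$ is a polynomial, with constant coefficients, in $\od{A}$ and its derivatives. Let $\nc{A}=\od{A}+O(\theta)$ be any local map that vanishes at $\od{A}=0$. Let $R'=1+O(\theta)$ be any linear differential operator with local coefficients. We show that, \emph{for $n\ge2$ and $\theta\neq0$, the relation $\nc{\An}=R'\od{\An}$ cannot hold for all fields. It fails at first order if $N\ge2$, and no later than second order if $N=1$.}

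Suppose that it holds through the order in question. Being a polynomial identity, it extends to complex fields. Insert $\od{A}=\sum_{j=1}^{n}e^{\ii p_{j}x}\,a_{j}\otimes T_{j}$, with covectors $p_{j},a_{j}$ and matrices $T_{j}$, and keep the part linear in each $a_{j}$. Only the linear part $M(p)$ of the field map and the field-independent part $r(p)$ of $R'$ contribute. Writing $\omega_{j}=p_{j}\wedge M(p_{j})(a_{j}\otimes T_{j})$ and $p\theta q=\tab p_{\alpha}q_{\beta}$, we obtain
\begin{equation}\label{multi}\begin{split}
&p_{1}\wedge a_{1}\wedge\cdots\wedge p_{n}\wedge a_{n}\;\;r(p_{1}+\cdots+p_{n})\sum_{\sigma}T_{\sigma(1)}\cdots T_{\sigma(n)}\\
&\qquad=\sum_{\sigma}\exp\Big(-\frac{\ii}{2}\sum_{j<k}p_{\sigma(j)}\theta p_{\sigma(k)}\Big)\,\omega_{\sigma(1)}\wedge\cdots\wedge\omega_{\sigma(n)},
\end{split}\end{equation}
where $\sigma$ runs over permutations.

We first claim that $p\wedge q\wedge M(p)(q\otimes T)=0$ for all $p$, $q$ and $T$. If not, let $\theta^{m}$ be the lowest order at which this 3-form is not identically zero. Choose $p_{1}=p$, $a_{1}=p_{2}=q$, $T_{1}=T$ and $T_{2}=\cdots=T_{n}=1$. The left side of Eq.~(\ref{multi}) vanishes. Every term on the right contains the 3-form as a factor, because $\omega_{2}$ contains $q$. At order $\theta^{m}$ the right side is thus $\pm n!$ times its wedge product with $a_{2}\wedge p_{3}\wedge a_{3}\wedge\cdots\wedge a_{n}$. These $2n-3$ covectors are arbitrary, so the 3-form vanishes at that order, a contradiction.

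Replacing $q$ by $q+p$ in the claim shows that $p\wedge M(p)(p\otimes T)=0$. For $p\ne0$, each matrix entry of $q\mapsto M(p)(q\otimes T)$ is therefore a linear map on covectors modulo $p$ for which every vector is an eigenvector. Such a map is a multiple of the identity. Hence
\begin{equation}
p\wedge M(p)(a\otimes T)=(p\wedge a)\otimes\ell(p)T
\end{equation}
for some linear operator $\ell(p)=1+O(\theta)$ on matrices. Each order of $\ell(p)$ is polynomial in $p$, since $p_{\mu}\ell(p)$ is polynomial for every $\mu$.

We may now cancel the top form from Eq.~(\ref{multi}). In the resulting polynomial identity set $p_{1}=p$, $p_{2}=q$, and $p_{j}=0$, $T_{j}=1$ for $j\ge3$. If $N\ge2$, the first order reads
\begin{equation}
r^{(1)}(p+q)\{T_{1},T_{2}\}=-\frac{\ii}{2}(p\theta q)[T_{1},T_{2}]+(\text{function of }p)+(\text{function of }q).
\end{equation}
Apply $\partial^{2}/\partial p_{\alpha}\partial q_{\beta}$. The left side becomes symmetric in $\alpha,\beta$, while the right side becomes $-\frac{\ii}{2}\tab[T_{1},T_{2}]$. This is impossible for non-commuting $T_{1}$ and $T_{2}$.

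If $N=1$, the identity is
\begin{equation}
r(p+q)=\ell(0)^{n-2}\,\ell(p)\,\ell(q)\cos\left(\tfrac12\,p\theta q\right).
\end{equation}
Take the logarithm, keep the second order and apply the same derivative. It follows that $\partial^{2}(p\theta q)^{2}/\partial p_{\alpha}\partial q_{\beta}$ depends only on $p+q$. It vanishes at $q=0$, and hence everywhere. Then $(p\theta q)^{2}$ is a function of $p$ plus a function of $q$. As it vanishes when either argument does, it is zero, which forces $\theta=0$. This completes the proof.

The corrections in Eq.~(\ref{J5}) therefore start at the latest possible order, in both the Abelian and the non-Abelian theory.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:fin}The maps at finite $\theta$}

We now dispense with formal series. Fix a unit of length, an auxiliary Euclidean norm and an integer $s>d/2+1$. For $u(x)=\int\!\dd^{d}k\,e^{\ii kx}\tilde u(k)$ define
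\begin{equation}\label{norms}\begin{split}
\|u\|_{m}&=\int_{|k|\le1}\!\dd^{d}k\,|\tilde u|+\left(\int\!\dd^{d}k\,|k|^{2m}|\tilde u|^{2}\right)^{1/2},\\
w(u)&=\int\!\dd^{d}k\,(1+|k|)\,|\tilde u| .
\end{split}\end{equation}
Matrices are measured in the Hilbert--Schmidt norm, and the norms of several components are added. Let $\mathcal{X}$ be the space of fields with $\|u\|_{m}<\infty$ for every integer $m\ge s$. Such fields are smooth, and the Cauchy--Schwarz inequality gives $w(u)\lesssim\|u\|_{m}$. Here $\lesssim$ hides a constant depending only on $d$, $N$ and $m$. The space $\mathcal{X}$ contains all Schwartz functions, but it also admits potentials that decay like $1/|x|$.

We shall prove the following. \emph{There is a constant $c>0$, depending only on $d$, $N$ and $s$, such that for every Hermitian $\od{A}\in\mathcal{X}$ with}
\begin{equation}\label{small}
|\theta|\,(\nu+\nu^{2})\le c,\qquad \nu=\|\od{A}\|_{s}+\|\od{F}\|_{s},
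\end{equation}
\emph{the SW equation has a unique solution in $\mathcal{X}$ for $0\le t\le1$, smooth in $t$. The operators $R_{t,t'}$ and $S_{t,t'}$ are bijections on densities and currents in $\mathcal{X}$, and Eqs.~(\ref{divmap}) and (\ref{J5})--(\ref{anmap}) hold as identities between smooth functions.}

The obstacle to a direct energy estimate is the term $\tab\{A_{\alpha},\partial_{\mu}A_{\beta}\}$ in Eq.~(\ref{SW}), which is not of transport type. We avoid it by treating the field strength as an independent unknown. The enlarged system is symmetric hyperbolic and can be solved by the classical method of Friedrichs (see Ref.~\cite{Tay}), once its estimates are checked for the star product. We then show that the new unknown is in fact the field strength.

We begin with the estimates. On $\mathcal{X}$ the product (\ref{star}) is defined by
\begin{equation}
\widetilde{\phi\chi}(k)=\int\!\dd^{d}p\;e^{-\frac{\ii t}{2}p\theta(k-p)}\,\tilde\phi(p)\,\tilde\chi(k-p).
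\end{equation}
The phase has modulus one, so $|\widetilde{\phi\chi}|$ is bounded by the convolution of $|\tilde\phi|$ and $|\tilde\chi|$. Young's inequality and $|p+q|^{m}\lesssim|p|^{m}+|q|^{m}$ give, uniformly in $t\theta$,
\begin{equation}\label{tame}
w(\phi\chi)\le w(\phi)w(\chi),\qquad \|\phi\chi\|_{m}\lesssim w(\phi)\|\chi\|_{m}+\|\phi\|_{m}w(\chi).
\end{equation}
Also $\|\partial_{\mu}\phi\|_{m}\le\|\phi\|_{m+1}$. Thus $\mathcal{X}$ is an associative algebra, closed under differentiation, in which Eq.~(\ref{dstar}) holds. The identities (\ref{nF})--(\ref{nD}), (\ref{key}) and (\ref{DA}) use nothing more, and so remain valid.

Next suppose that fields $v_{j}(t)\in\mathcal{X}$ satisfy
\begin{equation}\label{sys}
\dot v_{j}=\{B_{j}^{\beta},\partial_{\beta}v_{j}\}+r_{j}\qquad(\text{no sum over }j),
\end{equation}
with Hermitian $B_{j}^{\beta}\in\mathcal{X}$. We claim that, for $m\ge s$,
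\begin{equation}\label{energy}
\left|\partial_{t}\|v\|_{m}\right|\lesssim w(B)\|v\|_{m}+w(v)\|B\|_{m}+\|r\|_{m}.
\end{equation}
The first term of the norm (\ref{norms}) changes at a rate $\lesssim w(B)w(v)+\|r\|_{m}$, which is within this bound. The second is, up to a constant, the $L^{2}$ norm of the $m$th derivatives $z=\partial_{\mu_{1}}\cdots\partial_{\mu_{m}}v_{j}$. Differentiate Eq.~(\ref{sys}) $m$ times and pair it with $z$. For Hermitian $B$, the operator $\{B,\cdot\}$ is self-adjoint on $L^{2}$, with norm at most $2\int|\tilde B|$. The term with $m+1$ derivatives on $v$ therefore contributes
\begin{equation}
\mathrm{Re}\int\mathrm{Tr}\,z^{\dagger}\{B^{\beta},\partial_{\beta}z\}=-\frac12\int\mathrm{Tr}\,z^{\dagger}\{\partial_{\beta}B^{\beta},z\},
\end{equation}
whose modulus is $\lesssim w(B)\|z\|_{L^{2}}^{2}$. The other terms containing $B$ have $i\ge1$ derivatives on $B$ and $i'\ge1$ on $v$, with $i+i'=m+1$. They are bounded by Young's inequality, using $|p|^{i}|q|^{i'}\le|p||q|^{m}+|p|^{m}|q|$. This proves Eq.~(\ref{energy}).

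Let $P_{\Lambda}$ be the Fourier cutoff to $|k|\le\Lambda$, with $\Lambda\ge1$. It is self-adjoint, commutes with derivatives, preserves Hermiticity and increases no norm. Hence Eq.~(\ref{energy}) also holds when $v=P_{\Lambda}v$ and $P_{\Lambda}$ is applied to the right side of Eq.~(\ref{sys}).

Now introduce a Hermitian antisymmetric tensor $\Phi_{\mu\nu}$, and consider the system for $u=(A,\Phi)$,
\begin{equation}\label{big}
\dot A_{\mu}=-\frac14\tab\{A_{\alpha},\partial_{\beta}A_{\mu}+\Phi_{\beta\mu}\},\qquad
\nabla\Phi_{\mu\nu}=\frac12\tab\{\Phi_{\mu\alpha},\Phi_{\nu\beta}\},
\end{equation}
with $u(0)=(\od{A},\od{F})$. We abbreviate it as $\dot u=V_{t}(u)$. It preserves Hermiticity and has the form (\ref{sys}), with $B^{\beta}=-\frac14\tab A_{\alpha}$ for $A$ and $B^{\beta}=-\frac12\tab A_{\alpha}$ for $\Phi$. The remainder $r$ is $\theta$ times quadratic and cubic products of undifferentiated fields.

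The cut-off problem $\dot u^{\Lambda}=P_{\Lambda}V_{t}(u^{\Lambda})$, $u^{\Lambda}(0)=P_{\Lambda}u(0)$, is an ordinary differential equation in the Banach space of Hermitian fields with $u=P_{\Lambda}u$ and norm $\|\cdot\|_{s}$. Its right side is continuous in $t$ and locally Lipschitz in $u$, so the solution continues as long as it stays bounded. Equations (\ref{tame}) and (\ref{energy}) give
\begin{equation}\label{apriori}
\partial_{t}\|u^{\Lambda}\|_{m}\le c_{m}|\theta|\left(\|u^{\Lambda}\|_{s}+\|u^{\Lambda}\|_{s}^{2}\right)\|u^{\Lambda}\|_{m},
\end{equation}
with $c_{m}$ independent of $\Lambda$ and $\theta$. We may assume $\nu>0$. While $\|u^{\Lambda}\|_{s}\le2\nu$, the case $m=s$ and condition (\ref{small}) imply $\|u^{\Lambda}\|_{s}\le\nu\exp(4c_{s}c\,t)$. Choose $c<(\ln2)/(4c_{s})$. The value $2\nu$ is then never reached on $[0,1]$, and Eq.~(\ref{apriori}) bounds every $\|u^{\Lambda}\|_{m}$ uniformly in $\Lambda$.

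For $\Lambda'>\Lambda$, the difference $v=u^{\Lambda}-u^{\Lambda'}$ obeys Eq.~(\ref{sys}) with $B=B(u^{\Lambda})$. Its remainder consists of terms containing an undifferentiated factor $v$, together with the cutoff errors $(1-P_{\Lambda})V_{t}(u^{\Lambda})$ and $(1-P_{\Lambda'})V_{t}(u^{\Lambda'})$. We have $\|(1-P_{\Lambda})\phi\|_{m}\le\Lambda^{-1}\|\phi\|_{m+1}$. The uniform bounds therefore give
\begin{equation}
\partial_{t}\|v\|_{m}\le\mathrm{const}\left(\|v\|_{m}+\Lambda^{-1}\right),\qquad \|v(0)\|_{m}\le\mathrm{const}\,\Lambda^{-1}.
\end{equation}
By Gronwall's inequality, $u^{\Lambda}$ converges in every norm, uniformly in $t$, to a solution of Eq.~(\ref{big}). The same estimate without cutoff errors proves uniqueness. Smoothness in $t$ follows by differentiating the equation.

The same argument solves any linear system (\ref{sys}) in which $r_{j}$ is a given source plus a sum of terms $P\,v_{k}\,Q$. Here the source lies in $\mathcal{X}$, and the coefficients $P$ and $Q$ lie in $\mathcal{X}$ up to constant matrices, all being smooth in $t$. The estimate is now linear in $\|v\|_{m}$, so no smallness is needed, and the data may be given at any $t\in[0,1]$.

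It remains to show that $\Phi=F$. In form notation put $Z=\Phi-F$ and $Y=\D\Phi=\D Z$. Both vanish at $t=0$. The first equation (\ref{big}) is Eq.~(\ref{SW}) with $b=-\frac14\tab\{A_{\alpha},\iota_{\beta}Z\}$. Write $\approx$ for equality up to terms containing an undifferentiated component of $Z$ or $Y$. Cartan's formula $\D\iota_{\beta}+\iota_{\beta}\D=\D_{\beta}$ gives $\D\iota_{\beta}Z\approx\D_{\beta}Z$ and $\D\Phi_{\beta}\approx\D_{\beta}\Phi$, where $\Phi_{\beta}=\iota_{\beta}\Phi$. Subtracting Eq.~(\ref{nF}) from the second equation (\ref{big}), we find
\begin{equation}\label{Zeq}
\nabla Z\approx-\D b\approx\frac14\tab\{A_{\alpha},\D_{\beta}Z\},\qquad\text{so that}\qquad
\dot Z\approx-\frac14\tab\{A_{\alpha},\partial_{\beta}Z\}.
\end{equation}
Likewise, Eq.~(\ref{nD}) and $\nabla\Phi=\frac12\tab\Phi_{\alpha}\Phi_{\beta}$ give
\begin{equation}\label{Yeq}\begin{split}
\nabla Y&\approx\frac12\tab\left[\D(\Phi_{\alpha}\Phi_{\beta})+F_{\alpha}\D_{\beta}\Phi+(\D_{\beta}\Phi)F_{\alpha}\right]\\
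&\approx\frac12\tab\left[(F_{\alpha}-\Phi_{\alpha})\D_{\beta}\Phi+(\D_{\beta}\Phi)(F_{\alpha}-\Phi_{\alpha})\right]\approx0 .
\end{split}\end{equation}
Thus $(Z,Y)$ solves a homogeneous linear system of the kind just treated, with zero data, and so it vanishes. Consequently $A$ solves the SW equation. Conversely, by Eq.~(\ref{nF}), any solution of the SW equation in $\mathcal{X}$ yields a solution $(A,F)$ of Eq.~(\ref{big}). The solution is therefore unique.

The equations $\Delta\rho=0$, $\mathcal{E}^{\mu}[J]=0$ and (\ref{J5flow}) are also linear systems of this kind. Hence $R_{t,t'}$, $S_{t,t'}$ and $\nc{C}$ exist, and the derivations of Eqs.~(\ref{divmap}), (\ref{main}) and (\ref{anmap}) apply as written. This completes the proof.

The proof of gauge stability carries over as well, whenever $\od{g}-1\in\mathcal{X}$ and both potentials in Eq.~(\ref{gt}) satisfy the condition (\ref{small}). One solves for $\phi$ minus its constant part, which obeys a linear system with a source in $\mathcal{X}$.

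The formal series now have a precise meaning. The fields at $t=\tau$ are the images of the ordinary fields under the maps for the parameter $\tau\theta$. They are smooth in $\tau$, and their Taylor coefficients obey the formal recursions. Truncating any of the series after order $M$ therefore leaves an error $O(\tau^{M+1})$ in every norm $\|\cdot\|_{m}$, and in particular uniformly in $x$.

As an example, take the $\mathrm{SU}(2)$ instanton of size $\lambda$ in regular gauge, viewed as a $\mathrm{U}(2)$ field: $\od{A}_{\mu}=\sigma^{a}\eta^{a}_{\mu\nu}x^{\nu}/(x^{2}+\lambda^{2})$. Its Fourier transform is $O(|k|^{-3})$ near the origin and decays exponentially, so it belongs to $\mathcal{X}$. With $\lambda$ as the unit of length, condition (\ref{small}) becomes $|\theta|\le c'\lambda^{2}$ for a numerical constant $c'>0$. The exact maps thus cover backgrounds whose integrated anomaly is non-zero.

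%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\label{sec:disc}Discussions}

One linear equation along the SW flow, Eq.~(\ref{J5flow}), contains the whole map for covariant currents and anomalies of the $\mathrm{U}(N)$ theory. Its homogeneous part extends the classical maps of Refs.~\cite{BLY, BK} to all orders, and its source (\ref{Omega}) generates all derivative corrections. The source is absent in two dimensions and negligible for slowly varying Abelian fields. For general fields in four or more dimensions, no local change of the maps can dispense with a correction. As formal series the results hold for all smooth fields, and under the condition (\ref{small}) the maps exist at finite $\theta$.

The anomalies (\ref{anom}) were taken from the literature, and no loop integral was evaluated here. What has been shown is the equivalence of the two anomaly equations. A current computed in a particular regularization, with the same anomaly, may differ from Eq.~(\ref{J5}) by a covariantly conserved term.

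We have proved that the $\theta$-expansions are asymptotic, and we make no claim that they converge. Nor is the condition (\ref{small}) claimed to be sharp. Some restriction is to be expected, since the explicit solutions for constant field strength become singular at a finite value of $\theta$ \cite{SW, AB}. It would be interesting to replace Eq.~(\ref{small}) by a condition on the field strength alone.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
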